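\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{case}{Case}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\sm}{\setminus}

\title{A Rainbow Version of P\'osa's Theorem for Graph Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $G_1,\dots,G_n$ be graphs on a common set of $n$ vertices. Aharoni conjectured that there is a rainbow Hamiltonian cycle if every $G_i$ satisfies Dirac's condition. Cheng, Wang and Zhao proved this asymptotically, Joos and Kim proved it exactly, and Ore's condition was recently shown to be enough. In this paper, we prove that for large $n$ it is enough that every $G_i$ satisfies P\'osa's degree sequence condition. There is no error term, and the vertices of small degree may differ from graph to graph. The proof combines rotations with the absorption technique.
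\end{abstract}

\noindent{\bf Keywords:} P\'osa's theorem; rainbow Hamiltonian cycle; degree sequence; absorption technique

\section{Introduction}

Let $G_1,\dots,G_n$ be graphs on a common vertex set $V$ of size $n$, and regard the edges of $G_i$ as having colour $i$. A graph on $V$ is \emph{rainbow} if its edges can be taken from distinct graphs $G_i$. Aharoni \cite{Aharoni} conjectured that a rainbow Hamiltonian cycle exists whenever $\delta(G_i)\ge n/2$ for all $i$. Cheng, Wang and Zhao \cite{CWZ} proved this for $\delta(G_i)\ge(\frac12+\varepsilon)n$ and large $n$, and Joos and Kim \cite{JK} proved the full conjecture. Later work gave versions with prescribed colour patterns \cite{BMPS} and described the nearly extremal systems \cite{CS,CSWW}.

Bradshaw \cite{Bradshaw} and Li, Li and Li \cite{LLL} asked whether weaker classical degree conditions also suffice. For Ore's condition this was recently confirmed by Li, Li, Wang and Wei \cite{LLWW}, by Ma, Guo, Liu and Hong \cite{MGLH}, and by Zhang and You \cite{ZY}. The next two conditions in the classical hierarchy are those of P\'osa and Chv\'atal. The P\'osa problem is raised in \cite{CSWW,survey}, and in \cite{LLWW} it is proposed as the first step towards the following conjecture.

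\begin{conjecture}[\cite{LLWW}]\label{conj}
Let $n\ge3$. Suppose that the degree sequence $d_1\le\dots\le d_n$ of each $G_i$ satisfies $d_k\ge k+1$ or $d_{n-k}\ge n-k$ for all $1\le k<n/2$. Then there exists a rainbow Hamiltonian cycle.
\end{conjecture}

An $n$-vertex graph satisfies \emph{P\'osa's condition} \cite{Posa} if, for every integer $1\le k<\frac{n-1}2$, fewer than $k$ vertices have degree at most $k$, and, when $n$ is odd, at most $\frac{n-1}2$ vertices have degree at most $\frac{n-1}{2}$. In particular, it holds if $d_k\ge k+1$ for all $k<n/2$. In this paper, we solve the P\'osa problem for large $n$:

\begin{theorem}\label{main}
There exists an integer $n_0$ such that the following holds for $n\ge n_0$. If $G_1,\dots,G_n$ are graphs on the same vertex set of size $n$, each satisfying P\'osa's condition, then there exists a rainbow Hamiltonian cycle.
\end{theorem}

Dirac's condition implies Ore's, and Ore's implies P\'osa's. So for large $n$, Theorem \ref{main} contains the rainbow Dirac and Ore theorems. It allows almost half of the vertices of each graph to have degree below $n/2$, with degrees $2,3,4,\dots$, and it assumes no relation between different graphs. The condition is tight for every $k<\frac{n-1}2$. Indeed, take $n$ copies of the graph formed by cliques of orders $k+1$ and $n-k$ sharing one vertex. This graph is not Hamiltonian and violates the condition only at $k$, by one vertex. We do not prove Conjecture \ref{conj}, and our argument gives no explicit value of $n_0$.

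The proof uses P\'osa's rotations and the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Rotations close a Hamiltonian path easily when three colours are unused, so the difficulty is to place the last few colours. Absorption of colours was developed by Montgomery, M\"uyesser and Pehova \cite{MMP}. In our setting an absorber cannot simply be set aside, because P\'osa's condition has no slack. We therefore leave it on the cycle and show that the rotations destroy little of it. We then prove that either the system has a part in which an absorber can be placed, or it has a nested structure that provides edges lying in almost all colours.

Our absorber moves a vertex together with a colour, as in the auxiliary digraph of \cite{JK}. Partially coloured cycles are also used in \cite{LLWW}, and the parity obstruction met below appears in \cite{CS}.

\section{Preliminaries and Notation}

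From now on every $G_c$, $c\in[n]$, satisfies P\'osa's condition. Let $N_c(v)$ be the neighbourhood of $v$ in $G_c$, and put $d_c(v)=|N_c(v)|$ and $d_c(v,S)=|N_c(v)\cap S|$. Let $\mathrm{Col}(u,v)$ be the set of colours containing $uv$. For $S,T\subseteq V$, not necessarily disjoint, put $e_c(S,T)=\sum_{v\in S}d_c(v,T)$ and $e(S,T)=\sum_c e_c(S,T)$. Each $G_c$ has the following properties.
\begin{enumerate}[(P1)]
\item Every nonempty set $O$ contains a vertex of degree at least $\min\{|O|+1,\lfloor n/2\rfloor\}$.
\item For every real $0<d\le n/2$, fewer than $d$ vertices have degree less than $d$.
\item If $|S|+|T|=n+t$ with $t>0$, then $e_c(S,T)\ge t^2/4$.
\end{enumerate}
The first two are immediate. For (P3), assume $|S|\le|T|$ and apply (P2) with $d=n-|T|+t/2$. At least $t/2$ vertices of $S$ then have at least $t/2$ neighbours in $T$.

\subsection*{Rotations}

Paths and cycles are taken in the complete graph on $V$ and are \emph{partially coloured}: some edges carry colours, these colours are distinct, and an edge of colour $c$ lies in $G_c$. Colours that are not used are \emph{spare}.

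Let $x_1\cdots x_n$ be a Hamiltonian path with \emph{moving end} $x_1$ and \emph{fixed end} $x_n$. For $j<n$, call $x_jx_{j+1}$ \emph{the edge of} $x_j$. To \emph{rotate to} $x_j$ is to delete this edge and add $x_1x_{j+1}$, so that $x_j$ becomes the moving end. We usually have a spare \emph{current colour} $c$. The \emph{options} are the $d_c(x_1)$ vertices $x_j$ with $x_1x_{j+1}\in E(G_c)$. When we rotate to an option, the new edge gets colour $c$.

Let $y$ be another spare colour. By (P1) we can rotate to an option $w$ with $d_y(w)\ge\min\{d_c(x_1)+1,\lfloor n/2\rfloor\}$ and make $y$ current. Repeating this until the degree reaches $\lfloor n/2\rfloor$ is called \emph{climbing}. If three colours are always spare, we can climb at both ends and then use the following lemma. Its last step is the usual crossing argument, as in \cite{CWZ}.

\begin{lemma}\label{close}
Let $P$ be a Hamiltonian path with ends $u,v$. Let $c,c',y$ be distinct spare colours with $d_c(u),d_{c'}(v)\ge\lfloor n/2\rfloor$. By deleting at most two edges and adding edges with colours from $\{c,c',y\}$, we can obtain a Hamiltonian cycle that uses $y$.
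\end{lemma}
\begin{proof}
The options at $u$ in colour $c$, together with $v$, are more than $n/2$ vertices. So one of them has degree at least $\lceil n/2\rceil$ in colour $y$. If it is not $v$, rotate to it. We now have a path $x_1\cdots x_n$ and distinct spare colours $p,q$, one of them $y$, with $d_p(x_1)+d_q(x_n)\ge n$. Hence some $j<n$ has $x_1x_{j+1}\in E(G_p)$ and $x_jx_n\in E(G_q)$. Replace $x_jx_{j+1}$ by these two edges.
\end{proof}

One climb may alter linearly many edges. The next lemma shows that a specified set of edges can nevertheless be almost entirely preserved.

\begin{lemma}\label{protect}
For every $\varepsilon>0$ there is $L$ such that the following holds for large $n$. Let $Q_1,Q_2\subseteq V$ be disjoint. Let $H$ be a Hamiltonian cycle whose uncoloured edges are divided into $h$ \emph{gaps} and at least $30h+3\varepsilon n$ \emph{soft} edges, where a soft edge must join $Q_1$ to $Q_2$. Arrange the spare colours in a queue.

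Then $H$ can be turned into a Hamiltonian cycle without gaps so that:
\begin{itemize}
\item at most $22h+\varepsilon n$ soft edges are deleted, and the number of soft edges does not increase;
\item between $h$ and $23h+2\varepsilon n$ colours are taken from the front of the queue, and the rest of the queue is never used;
\item at most $L+2$ spare colours of the result lie outside the queue.
\end{itemize}
Each of the following variants also holds.
\begin{enumerate}[(a)]
\item The result may instead be a Hamiltonian path with a prescribed fixed end, whose moving end has degree at least $\lfloor n/2\rfloor$ in a spare colour outside the queue.
\item One prescribed colour from the rest of the queue may be required to appear on the cycle.
\item Suppose the graphs are only known to satisfy (P1) with the bound lowered by an integer $\omega$. Then the first two conclusions hold for a cycle with at most $3\omega$ gaps.
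\end{enumerate}
\end{lemma}

\begin{proof}
Put $\omega=0$ except in (c). We work in rounds, each of which lowers the number $M$ of gaps, for as long as $M>3\omega$. New edges take their colours from a \emph{pool} of $M+L$ spare colours, initially the first $h+L$ colours of the queue. The colour of a deleted edge joins the pool. Whenever the number of soft edges drops by one, so does the next colour of the queue.

In a round we delete one gap, which is still counted in $M$, to get a Hamiltonian path. We raise each end in turn to degree at least $k_0=\lfloor n/2\rfloor-\omega$ in a pool colour, keeping back the colour of the first end while treating the second. If the edge of an option is ever a gap, we rotate to that option and join the ends by a gap, which finishes the round.

An end is raised in \emph{batches}. At the start of a batch, list $M+L-2$ pool colours that are neither current nor kept back. Let $k<k_0$ be the degree of the moving end in the current colour, and take the next colour $y$ off the list. The $k$ options and the $M-1$ vertices whose edges are gaps are distinct. By (P1), one of them, say $w$, satisfies
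\[
d_y(w)\ge\min\{k+M-\omega,k_0\}\ge\min\{k+M/2,k_0\}.
\]
Rotate to $w$ and make $y$ current. If the edge of $w$ was a gap, the new edge is a gap. If it was soft, then $w\in Q_i$ for some $i$, and we say that we \emph{land} in $Q_i$.

At the first landing in $Q_i$ in a batch, we make an extra move. Let $a^\circ$ be the $Q_i$-vertex of the last soft edge on the path. Let $Q'$ consist of $w$ and the $Q_i$-vertices of all other soft edges. Choose $a\in Q'$ and a colour $y'$, equal to $y$ or still on the list, that maximize $d_{y'}(a)$. Interchange the roles of $y$ and $y'$. If $a\ne w$, let $ab$ be a soft edge other than the last one, and make $a$ the moving end as follows.
\begin{itemize}
\item If $a$ precedes $b$, rotate to $a$ and declare $wb$ soft.
\item If $b$ precedes $a$, cut off the initial segment from $w$ to $b$. It has one end in each of $Q_1,Q_2$, so we can insert it in place of a later soft edge, using two new soft edges.
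\end{itemize}
This move deletes at most two soft edges and preserves their number. Only $w$ gains an incident soft edge.

For the rest of the batch, every vertex of $Q_i\sm\{a^\circ\}$ on a soft edge has degree at most the current value of $k$ in all colours on the list. So any later landing in $Q_i$ is at $a^\circ$, and there are at most two such landings. Thus a batch deletes at most $10$ soft edges. A complete batch raises $k$ by at least $M(M+L-2)/2$, so each end needs at most $1+n/(M(M+L-2))$ batches.

Suppose both ends have been raised. If $M=1$, then $\omega=0$ and we apply Lemma \ref{close}. If $M\ge2$, then the edges of the options at both ends lie among the $n-M$ edges that are not gaps. Since $2k_0>n-M$, some edge occurs for both ends, and we close the cycle as in Lemma \ref{close}.

For (a) or (b), delete one more edge, at the prescribed vertex in case (a), and start one more round with $M=1$. In (a) we stop after raising the moving end. In (b) we use the prescribed colour as $y$ in Lemma \ref{close}. The total number of deleted soft edges is at most
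\[
22(h+1)+40n\sum_{M\ge1}\frac1{M(M+L-2)}\le 22h+\varepsilon n
\]
when $L$ is large. The other bounds follow from the rule for the pool.
\end{proof}

\subsection*{Asymptotic conventions}

Suppose that Theorem \ref{main} is false. Fix a sequence of counterexamples with $n\to\infty$ and a nonprincipal ultrafilter on it. From now on all sets depend on $n$, limits are taken along the ultrafilter, and assertions need only hold for a set of $n$ in the ultrafilter. The symbols $o$, $O$ and $\Omega$ are read in this sense. So any bounded nonnegative quantity is either $o(1)$ or $\Omega(1)$. We use the standard diagonal argument: if objects satisfying some estimates with error $\varepsilon$ exist for every fixed $\varepsilon>0$, then they exist with error $o(1)$.

For a set $S$ of vertices or colours, let $\mu(S)=\lim|S|/n$. We call $S$ \emph{null} if $\mu(S)=0$, and we ignore null sets when comparing the barriers defined below. ``Almost all'' means all but an $o(1)$ proportion. Error terms stated for a set of colours are uniform over that set.

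We say that $S$ \emph{has degree at most $d$} in a colour if all but $o(n)$ of its vertices have degree at most $(d+o(1))n$. By (P2),
\begin{equation}\label{P4}
\text{if $S$ has degree at most $d<1/2$ in some colour, then $\mu(S)\le d$.}
\end{equation}

Let $\cE$ be a null set of colours. A rotation to an option is \emph{clean} if it deletes neither an edge with colour in $\cE$ nor the only uncoloured edge of the path. This excludes only $o(n)$ options. A Hamiltonian path is \emph{$\ell$-clean} if it has an uncoloured edge, no spare colour lies in $\cE$, and the moving end has degree at least $(\ell-o(1))n$ in the current colour.

\begin{lemma}\label{clean}
Let $0<\ell\le1/2$. Suppose that a Hamiltonian path has an uncoloured edge and only $O(1)$ spare colours in $\cE$, and that its moving end has degree at least $(\ell-o(1))n$ in a spare colour. Then $O(1)$ clean rotations make it $\ell$-clean.
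\end{lemma}
\begin{proof}
At least two colours are always spare. By (P2), for any next colour $y$, some clean rotation leads to a vertex of degree at least $(\ell-o(1))n$ in colour $y$. Make the spare colours of $\cE$ current one after another, and then rotate once more.
\end{proof}

\subsection*{Barriers and pieces}

A pair $(S,T)$ is \emph{empty} if $e(S,T)=o(n^3)$. In that case $S$ has degree at most $1-\mu(T)$ in almost every colour, and $\mu(S)+\mu(T)\le1$ by (P3). An empty pair with $\mu(S)+\mu(T)=1$ is a \emph{barrier}. Let $\Lambda$ be the set of values $\mu(S)$ over all barriers $(S,T)$. It contains $0$, is symmetric about $1/2$, and is closed by the diagonal argument.

\begin{proposition}\label{lattice}
Let $(S,T)$ and $(S',T')$ be barriers.
\begin{enumerate}[(i)]
\item $(S\cap S',T\cup T')$ and $(S\cup S',T\cap T')$ are barriers. Hence $S\subseteq S'$ implies $T'\subseteq T$.
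\item If $\mu(S)\le\mu(S')<1/2$, then $S\subseteq S'$.
\item If $(A,A)$ is a barrier and $\mu(S)<1/2$, then $S\subseteq A$.
\end{enumerate}
\end{proposition}
\begin{proof}
Both pairs in (i) are empty, and their four measures add up to $2$. For (ii), apply \eqref{P4} to $S\cup S'$. For (iii), suppose $\mu(S\sm A)>0$. Then $(T\cap A,S\cup A)$ is a barrier with $\mu(T\cap A)=1/2-\mu(S\sm A)$. By (ii), $T\cap A\subseteq S$. This gives $\mu(S)\ge1/2$, a contradiction.
\end{proof}

We call the system \emph{steep} if there is a barrier $(A,A)$ and $1/2$ is an accumulation point of $\Lambda$. We then put $B=V\sm A$ and fix $0<\tau\le1/200$ with $1/2-2\tau\in\Lambda$. In a steep system, almost every colour has the following three properties.
\begin{itemize}
\item Almost all vertices of $B$ have degree at least $n/2$. This follows from (P2), since by Proposition \ref{lattice}(iii) almost all vertices of $A$ have degree less than $n/2$.
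\item At least $(2\tau-o(1))n$ vertices of $B$ have at most $(2\tau+o(1))n$ neighbours in $A$. This follows from the barrier at $1/2-2\tau$.
\item At least $(1/6-o(1))n$ vertices of $B$ have at least $n/8$ neighbours in $A$. This holds because $e_c(A,B)\ge(1/8-o(1))n^2$ by (P2).
\end{itemize}
In the steep case we always put the remaining colours into $\cE$.

\begin{lemma}\label{steep}
In a steep system, at most two clean rotations lead from any $\ell$-clean path to a path with at least $\min\{\tau,\ell/2\}n$ options in $A$.
\end{lemma}
\begin{proof}
Suppose not. Then $\Omega(n)$ options lie in $B$, so we can rotate to a vertex of degree at least $n/2$ in the next colour. Its options include all but $(\tau+o(1))n$ vertices of $B$. So a second rotation can lead to a vertex $b\in B$ with $d_c(b)\ge n/2$ in the new current colour $c$. Moreover, we may choose either $d_c(b,A)\ge n/8$ or $d_c(b,A)\le(2\tau+o(1))n$.

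Let $q$ be the number of edges $x_jx_{j+1}$ of the path with $x_j\in B$ and $x_{j+1}\in A$. Up to $O(1)$, this is half the number of path edges between $A$ and $B$, so it is the same for both choices. Now $d_c(b,A)$ counts the options whose successor lies in $A$. Hence $|d_c(b,A)-q|\le(\tau+o(1))n$ for both choices. This gives $1/8\le4\tau$, a contradiction.
\end{proof}

Let $X,Y\subseteq V$ and $\cT\subseteq[n]$ have positive measure. We call $(X,Y,\cT)$ a \emph{piece} if the following hold.
\begin{enumerate}[(B1)]
\item Every barrier $(S,T)$ satisfies $X\subseteq S$ or $Y\subseteq T$.
\item There are sets $S_0$ disjoint from $X$ and $T_0$ disjoint from $Y$ such that $\mu(X)=\mu(Y)=1-\mu(S_0)-\mu(T_0)$, and for all $c\in\cT$,
\[
e_c(S_0\cup X,T_0)+e_c(S_0,T_0\cup Y)=o(n^2).
\]
\item If $D\subseteq Y$ and $0<\mu(D)<\mu(Y)$, then $\sum_{a\in X,\,c\in\cT}d_c(a,D)\,d_c(a,Y\sm D)=\Omega(n^4)$.
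\end{enumerate}

\begin{lemma}\label{structure}
One of the following holds.
\begin{enumerate}[(S1)]
\item There is a barrier $(A,A)$, and $\Lambda=[0,1]$. For each $0<\ell<1/2$ there are sets $A_\ell\subseteq A$ and $B_\ell\subseteq V\sm A$ of measure $\ell$ such that $ab\in E(G_c)$ for almost all $(a,b,c)\in(A\sm A_\ell)\times B_\ell\times[n]$.
\item There are a piece $(X,Y,\cT)$ with $\mu(\cT)=1$, a constant $\sigma>0$ and a vertex $z$ with $e(\{z\},X)\ge\sigma n^2$ for which the set
\[
U=\{u: e(\{u\},Y)\ge\sigma n^2\ \text{ or }\ |\mathrm{Col}(u,z)|\ge\sigma n\}
\]
has $\mu(U)>1/2$, or else the system is steep and $\mu(A\sm U)=0$.
\item There is a piece $(Z,Z,\cT)$ such that $\mu(\cT)=1$, $\mu(Z)=1/2$ and $(Z,V\sm Z)$ is empty.
\item There are a piece $(X,Y,\cT)$ with $X\cap Y=\emptyset$ and a colour set $\cC$ disjoint from $\cT$ with $\mu(\cT\cup\cC)=1$. Every colour in $\cC$ has $\Omega(n^2)$ edges inside each of $X$ and $Y$. Moreover, one of the following holds.
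\begin{enumerate}[(a)]
\item For some $\sigma>0$, a vertex $z$ sends at least $\sigma n^2$ edges with colours in $\cT$ to each of $X$ and $Y$. The set $U$ of vertices sending at least $\sigma n^2$ such edges to $X\cup Y$ has $\mu(U)>1/2$.
\item $V=X\cup Y$, every colour in $\cT$ has $o(n^2)$ edges inside $X$ and $Y$, and every colour in $\cC$ has $o(n^2)$ edges between them.
\end{enumerate}
\end{enumerate}
\end{lemma}

\section{Proof of Lemma \ref{structure}}

We first prove two claims about pieces.

\begin{claim}\label{rows}
Suppose that (B2) holds with $\mu(S_0\cup X)\le1/2$. Then for every small $\eta>0$ and every $c\in\cT$, at least $\eta n/2$ vertices of $X$ are adjacent in $G_c$ to all but $2\eta n$ vertices of $V\sm T_0$. In particular, (B3) holds.
\end{claim}
\begin{proof}
Let $\ell=\mu(S_0\cup X)=\mu(V\sm T_0)$. By (P2), at least $(\eta-o(1))n$ vertices of $S_0\cup X$ have degree at least $(\ell-\eta)n$. Almost all of them lie in $X$, because $S_0$ has degree at most $\mu(S_0)$. Almost all of them have only $o(n)$ neighbours in $T_0$.
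\end{proof}

Put $\Gamma_\sigma(Y)=\{u:e(\{u\},Y)\ge\sigma n^2\}$. Let $\Gamma(Y)$ be this set for a value $\sigma=o(1)$ that tends to zero so slowly that $\mu(\Gamma(Y))=\sup_{\sigma>0}\mu(\Gamma_\sigma(Y))$. Then $(Y,V\sm\Gamma(Y))$ is empty.

\begin{claim}\label{criterion}
Let $(X,Y,\cT)$ be a piece with $\mu(\cT)=1$.
\begin{enumerate}[(i)]
\item If $\mu(S_0)<1/2\le\mu(S_0\cup Y)$, then $\mu(\Gamma(Y))\ge1/2$.
\item (S2) holds if $\mu(\Gamma(Y))>1/2$. It also holds if $\mu(\Gamma(Y))=1/2$ and $(\Gamma(X),V\sm\Gamma(Y))$ is not empty.
\end{enumerate}
\end{claim}
\begin{proof}
The set $S_0\cup Y$ has degree at most $\max\{\mu(S_0),\mu(\Gamma(Y))\}$, so (i) follows from \eqref{P4}. In the first case of (ii), take $\sigma$ small and any $z\in\Gamma_\sigma(X)$. In the second case, some $z\in\Gamma_\sigma(X)$ sends $\Omega(n^2)$ edges to $V\sm\Gamma(Y)$. Then $|\mathrm{Col}(u,z)|=\Omega(n)$ for $\Omega(n)$ vertices $u\notin\Gamma(Y)$, and it remains to decrease $\sigma$.
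\end{proof}

Let $s=\max(\Lambda\cap[0,1/2])$. Take a barrier $(S,T)$ with $\mu(S)=s$, choosing $S\cap T$ null if possible. Put
\[
I=S\cap T,\qquad K=S\sm T,\qquad Z=T\sm S,\qquad J=V\sm(S\cup T).
\]
Then $\mu(I)=\mu(J)=:i$ and $\mu(Z)-\mu(K)=1-2s$. Apart from $o(n^3)$ edges, all edges at $I$ go to $J$, and no edges join $K$ to $Z$.

\begin{case}
$\mu(Z)>0$.
\end{case}

Say that $Z$ \emph{splits} if there is an empty pair $(Z_1,Z_2)$ of subsets of $Z$ with $0<\mu(Z_1)\le\mu(Z_2)$ and $\mu(Z_1)+\mu(Z_2)=\mu(Z)$. In that case $Z_j$ has degree at most $i+\mu(Z_j)$ for $j=1,2$, and $(I\cup Z_1,S\cup Z_2)$ is a barrier with $i+\mu(Z_1)\le1/2$.

We may assume that $Z$ does not split. Indeed, suppose that $s<1/2$ and $Z$ splits. Then $i+\mu(Z_1)\le s$, so $S\cup Z_1$ has degree at most $s$, contrary to \eqref{P4}. Suppose that $s=1/2$ and both $K$ and $Z$ split. Then $I\cup K_2\cup Z_2$ has degree at most $i+\max\{\mu(K_2),\mu(Z_2)\}<1/2$, again contrary to \eqref{P4}. So when $s=1/2$ it suffices to interchange $S$ and $T$ if necessary.

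For any barrier $(S',T')$, combining it with $(S,T)$ and then with $(S\cup T,I)$ by Proposition \ref{lattice}(i) shows that $(S\cup(S'\cap Z),\,I\cup(T'\cap Z))$ is a barrier. So $\mu(S'\cap Z)+\mu(T'\cap Z)=\mu(Z)$. As $Z$ does not split, $Z\subseteq S'$ or $Z\subseteq T'$. Thus $X=Y=Z$ satisfies (B1). It satisfies (B2) with $S_0=I$, $T_0=S$ and almost all colours.

Suppose that (B3) holds, which by Claim \ref{rows} is automatic when $s=1/2$. If $s=1/2$ and $i=0$, we have (S3). Otherwise, by the choice of $(S,T)$, no partition of $V$ into two halves is an empty pair. Then Claim \ref{criterion} gives (S2).

Now suppose that (B3) fails, so $s<1/2$. Let it fail for $D$, put $D'=Z\sm D$, and assume $\mu(D)\le\mu(D')$. For almost every colour $c$, there is a partition $Z=Z_c\cup Z'_c$ with
\[
e_c(Z_c,D')+e_c(Z_c',D)=o(n^2).
\]
By (B2) and (P3), $\mu(Z_c)=\mu(D)$. Also $Z_c\cup D$ has degree at most $i+\mu(D)$ in colour $c$. If $i+\mu(D)<1/2$, then \eqref{P4} applied to $S\cup Z_c\cup D$ forces $Z_c=D$. Then $(D,D')$ is empty and $Z$ splits, a contradiction. Hence $i+\mu(D)=1/2$, so $K$ is null and $\mu(D)=\mu(D')$.

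In colour $c$, almost every vertex of $Z$ has all but $o(n)$ of its neighbours in $Z$ inside a single cell of the common refinement of $\{D,D'\}$ and $\{Z_c,Z_c'\}$. By (P2), $\Omega(n)$ vertices of $Z$ have degree at least $n/2$. So some cell has measure $\mu(D)$, and therefore $Z_c=D$ or $Z_c=D'$. Let $\cC$ and $\cT$ be the sets of colours of the first and second kind. Both have positive measure, since $Z$ does not split.

Now $(D,D',\cT)$ satisfies (B1), and (B2) with $S_0=I$ and $T_0=I\cup D$. By Claim \ref{rows} it is a piece. By (P3) for $(I\cup D,I\cup Z)$, every colour in $\cC$ has $\Omega(n^2)$ edges inside $D$, and likewise inside $D'$. If $i=0$, we have (S4b).

If $i>0$, apply Claim \ref{rows} to both $(D,D',\cT)$ and $(D',D,\cT)$. For small $\sigma$, all but an arbitrarily small proportion of $J\cup D'$ send $\sigma n^2$ edges with colours in $\cT$ to $D$. The same holds from $J\cup D$ to $D'$. Since $\mu(J\cup Z)>1/2$, we get (S4a) with $z\in J$.

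\begin{case}
$\mu(Z)=0$.
\end{case}

Here $S=T=:A$, and we put $B=V\sm A$. By Proposition \ref{lattice} we have barriers $(A_\ell,V\sm B_\ell)$ with $\mu(A_\ell)=\ell$ for $\ell\in\Lambda\cap[0,1/2]$. Both $A_\ell$ and $B_\ell$ increase with $\ell$, up to $A_{1/2}=A$ and $B_{1/2}=B$.

Let $\ell'<\ell''$ be two such values. In almost every colour, (P2) shows that almost all vertices outside $A_{\ell'}$ have degree at least $(\ell'-o(1))n$. So almost all vertices of $A_{\ell''}\sm A_{\ell'}$ miss at most $(\ell''-\ell'+o(1))n$ vertices of $B_{\ell''}$. Taking fine subdivisions of $[\ell,1/2]$, we obtain
\begin{equation}\label{chain}
\text{if $[\ell,\tfrac12]\subseteq\Lambda$, then $ab\in E(G_c)$ for almost all $(a,b,c)\in(A\sm A_\ell)\times B_\ell\times[n]$.}
\end{equation}
If $\Lambda=[0,1]$, this is (S1).

Otherwise, let $\ell_0<\ell_1\le1/2$ be consecutive elements of $\Lambda$. If the system is not steep, take $\ell_1=1/2$. If it is steep, take $\ell_0>0$ if possible. Put $X=A_{\ell_1}\sm A_{\ell_0}$ and $Y=B_{\ell_1}\sm B_{\ell_0}$.

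For any barrier $(S',T')$, Proposition \ref{lattice}(i) shows that
\[
\bigl(A_{\ell_0}\cup(S'\cap X),\ (V\sm B_{\ell_1})\cup(T'\cap Y)\bigr)
\]
is a barrier. Its first set has measure $\ell_0$ or $\ell_1$, which gives (B1). Also (B2) holds with $S_0=A_{\ell_0}$, $T_0=V\sm B_{\ell_1}$ and almost all colours. By Claim \ref{rows} we have a piece. Moreover $\mu(\Gamma(Y))\ge1/2$. This follows from Claim \ref{criterion}(i) if $\ell_1=1/2$, and from the degrees in $B$ if the system is steep.

Suppose $\ell_0>0$. Then $B_{\ell_0}\subseteq\Gamma(X)$ by Claim \ref{rows}, the set $A_{\ell_0}$ is disjoint from $\Gamma(Y)$, and $(A_{\ell_0},B_{\ell_0})$ is not empty. So Claim \ref{criterion} gives (S2).

Suppose $\ell_0=0$ and the system is steep. Then $[\ell_1,1/2]\subseteq\Lambda$, and \eqref{chain} gives (S2) with $\mu(A\sm U)=0$.

In the remaining case, $X=A$ and $Y=B$. If $(B,B)$ is empty, we have (S4b) with $\cC=\emptyset$. If not, then $\Gamma(B)$ contains $A$ and a non-null part of $B$, and we have (S2). \qed

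\section{Proof of Theorem \ref{main}}
\setcounter{case}{0}

We first state the absorbing lemma, which is proved in Section \ref{sec:abs}. A \emph{cherry} is a rainbow path $aba'$ with specified colours, with \emph{leaves} $a,a'$ and \emph{centre} $b$. It is \emph{intact} in a graph if both of its edges are present with these colours.

\begin{lemma}\label{absorb}
Let $(X,Y,\cT)$ be a piece and let $\gamma>0$ be sufficiently small. There are $0<\alpha<\gamma$ and sets $X^*\subseteq X$, $Y^*\subseteq Y$, each missing at most $\gamma n$ vertices, with the following property.

Let $\mathcal U$ be a family of at most $n^3$ vertex sets of size at least $\gamma n$, and let $o(n^3)$ coloured edges be forbidden. Then there is a spanning rainbow linear forest $F_0$ with at most $\gamma\alpha n$ components. It contains a family of at least $2\alpha n$ disjoint cherries with leaves in $X^*$, centres in $Y^*$ and colours in $\cT$, such that:
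\begin{enumerate}[(i)]
\item no edge of $F_0$ outside the cherries is forbidden;
\item for each $O\in\mathcal U$, if $O\subseteq X$ then at least $2\alpha n$ cherries have both leaves in $O$, and if $O\subseteq Y$ then at least $2\alpha n$ cherries have their centre in $O$;
\item suppose a Hamiltonian cycle has all but $\alpha n$ of the cherries intact, at most $\alpha n$ uncoloured edges, each joining $X^*$ to $Y^*$, and all spare colours in $\cT$; then a rainbow Hamiltonian cycle exists.
\end{enumerate}
\end{lemma}

We now find a rainbow Hamiltonian cycle in each case of Lemma \ref{structure}. This contradicts the choice of our counterexamples. The first case needs no absorber.

\begin{case}
(S1) holds.
\end{case}

The system is steep. Call a pair \emph{rich} if it lies in all but $o(n)$ colours. We fix this error term so that, for $\ell\in\{\tau/8,\tau/2\}$, almost all pairs between $A\sm A_\ell$ and $B_\ell$ are rich. Choose $z\in B_{\tau/8}$ that forms a rich pair with almost every vertex of $A\sm A_{\tau/8}$.

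There is a Hamiltonian cycle whose only uncoloured edges are the two at $z$. To see this, take a cycle with both edges at $z$ uncoloured and with as few other uncoloured edges as possible. If there is another one, delete it, climb at both ends and apply Lemma \ref{close}. Uncolour each new edge at $z$ immediately, and if $z$ becomes an end during a climb, simply join the ends. Three colours are always spare, and the result has fewer uncoloured edges away from $z$. This is a contradiction.

Delete one edge at $z$ and climb with fixed end $z$, keeping the edge at $z$ uncoloured. By Lemmas \ref{clean} and \ref{steep} we reach a path with at least $\tau n$ options in $A$. So we can rotate to a vertex $v\in A\sm A_{\tau/2}$ such that $vz$ is rich and $v$ lies in at least $(\tau/2-o(1))n$ rich pairs. Add $vz$ uncoloured and delete the other edge at $z$.

Climb again with fixed end $z$. If a rotation deletes $vz$, stop climbing. The moving end is then $v$, and exactly one colour is spare. Rotate along a rich pair at $v$ and leave the new edge uncoloured. By (P1) we may choose the new end to have degree at least $(\tau/2-o(1))n$ in the spare colour.

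Whether or not $vz$ was deleted, the path now has exactly one uncoloured edge $f$, and $f$ is rich. The moving end has degree at least $(\tau/2-o(1))n$ in a spare colour. Enlarge $\cE$ by $o(n)$ colours so that every colour outside $\cE$ contains $f$ and joins $z$ to almost all of $A\sm A_{\tau/8}$.

By Lemmas \ref{clean} and \ref{steep} we reach a path with spare colours $c,c'\notin\cE$ and at least $\tau n/4$ options in $A$ in colour $c$. Make a clean rotation to an option $w\in A\sm A_{\tau/8}$ with $wz\in E(G_{c'})$. Add $wz$ in colour $c'$, and give $f$ the colour just released. This is a rainbow Hamiltonian cycle.

\subsection*{Preparation for the remaining cases}

Let $(X,Y,\cT)$ be the piece given by Lemma \ref{structure}. Put $\cC=\emptyset$ if $\cC$ is undefined or null. Let $\cE=[n]\sm(\cT\cup\cC)$, after removing $o(n)$ colours from $\cT$ in the steep case. Choose $\gamma$ small compared with all constants introduced so far. The constants in $O(\gamma\alpha n)$ below are absolute.

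Apply Lemma \ref{absorb}. Here $\mathcal U$ consists of those sets of the form $N_c(v)\cap W$ or $\{v\in W:d_c(v,W')\ge\gamma n\}$, with $W,W'\in\{X,Y\}$, that have size at least $\gamma n$.

Put each colour outside $\cE$ into a set $R$ independently with probability $\gamma\alpha$. Below we consider polynomially many colour sets of linear size, none of which depends on $R$. By Chernoff's bound we may assume that $R$ contains at least a $\gamma\alpha/2$ proportion of each, and that $|R|\le2\gamma\alpha n$.

Complete $F_0$ to a Hamiltonian cycle by adding gaps. Uncolour the cherry edges and call them soft, with $Q_1$ the set of leaves and $Q_2$ the set of centres. Turn all other edges with colours in $R$ into gaps. Apply Lemma \ref{protect} with $h\le3\gamma\alpha n$ and $\varepsilon=\gamma\alpha$, placing $R$ at the back of the queue. Then restore every cherry whose edges are still soft and whose colours are still in the queue and outside $R$.

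The result is \emph{nice}, by which we mean the following:
\begin{itemize}
\item all colours of $R$ are spare;
\item all but $O(\gamma\alpha n)$ cherries are intact;
\item there are $O(\gamma\alpha n)$ uncoloured edges, each joining $X^*$ to $Y^*$.
\end{itemize}
In this way we can obtain any one of the following.
\begin{enumerate}[(H1)]
\item A nice Hamiltonian path with a prescribed fixed end, with $O(1)$ spare colours in $\cE$, and whose moving end has degree at least $\lfloor n/2\rfloor$ in a spare colour. For this, put the at most $h$ spare colours of $\cE$ at the front of the queue and use variant (a).
\item A nice Hamiltonian cycle that uses no colour of $\cE$, or exactly one prescribed colour of $\cE$. For this, forbid all edges with colours in $\cE$, put $\cE$ at the back of the queue, and use variant (b) if needed.
\item A Hamiltonian cycle that is nice apart from $o(n)$ gaps, uses no colour of $\cE$, and outside the cherries avoids a prescribed set of $o(n^2)$ edges in each other colour. For this, proceed as in (H2), forbid these edges too, and use variant (c). Deleting them preserves (P1) up to some $\omega=o(n)$.
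\end{enumerate}

After deleting the uncoloured edges, we work with rainbow linear forests. A vertex of degree $j$ counts as $2-j$ \emph{ends}. An end may be labelled $X$ if it lies in $X^*$, and $Y$ if it lies in $Y^*$. Each deleted soft edge gives one end with each label. To \emph{break} an intact cherry is to delete its edges, which gives two ends with each label.

Let $v$ be an end and let $c$ be a spare colour with $d_c(v,X)\ge\gamma n$. We can \emph{attach $v$ to $X$} as follows. Break an intact cherry with both leaves in $N_c(v)$, and join $v$ in colour $c$ to a leaf outside its own component. This uses up the end $v$ and one $X$-end. Attaching to $Y$ is similar and uses a centre.

A colour $c\notin\cT$ may be declared \emph{even} if $e_c(X,Y)\ge2\gamma n^2$. It may be declared \emph{odd} if $e_c(X,X),e_c(Y,Y)\ge2\gamma n^2$. We declare all colours in $\cC$ odd.

\begin{claim}\label{finish}
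Suppose that a spanning rainbow linear forest has $O(\gamma\alpha n)$ components, that all but $O(\gamma\alpha n)$ cherries are intact, and that all ends are labelled. Let $2\Delta$ be the number of $X$-ends minus the number of $Y$-ends. Suppose that every spare colour outside $\cT$ is declared even or odd. If the number of odd spare colours is at least $|\Delta|$ and congruent to $\Delta$ modulo $2$, then a rainbow Hamiltonian cycle exists.
\end{claim}
\begin{proof}
For each even spare colour $c$, break a cherry with a leaf $v$ satisfying $d_c(v,Y)\ge\gamma n$, and attach $v$ to $Y$. This leaves $\Delta$ unchanged. In the same way, an odd colour can be placed between two leaves or between two centres. This changes $\Delta$ by $-1$ or $+1$, as we choose. So we can place all these colours and arrive at $\Delta=0$.

Now there are as many paths with two $X$-ends as with two $Y$-ends. Arrange these alternately, insert the other paths, and join them into a Hamiltonian cycle by uncoloured edges between $X^*$ and $Y^*$. Then apply Lemma \ref{absorb}(iii).
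\end{proof}

\begin{case}
(S2) or (S4a) holds.
\end{case}

Take the path (H1) with fixed end $z$, and make it $\frac12$-clean by Lemma \ref{clean}. If $\mu(U)>1/2$, then $\Omega(n)$ options lie in $U$. Otherwise the same holds after applying Lemma \ref{steep}. Make a clean rotation to some $u\in U$, and delete the uncoloured edges. No spare colour lies in $\cE$.

In (S2), use colours from $R$ either to add the edge $uz$, or to attach $u$ to $Y$ and $z$ to $X$. Then $\Delta=0$ and all spare colours lie in $\cT$.

In (S4a), use colours from $R\cap\cT$ to attach $u$ to one of $X,Y$, and $z$ to whichever we like. Choose the same side if the number of spare colours in $\cC$ is odd, so that $|\Delta|=1$. Otherwise choose opposite sides, so that $\Delta=0$.

In both cases Claim \ref{finish} applies.

\begin{case}
(S3) holds.
\end{case}

Here $X=Y=Z$. Let $\varepsilon_0=10^{-4}$. Declare $y\in\cE$ even if $e_y(Z,Z)\ge\varepsilon_0n^2$, and call it \emph{crossing} otherwise. For a crossing colour $y$, let $T'$ be the set of vertices $v\notin Z$ with $d_y(v,Z)<\varepsilon_0n$. Then $e_y(Z,Z\cup T')\le2\varepsilon_0n^2$, so $|T'|<0.03n$ by (P3). Also, by (P2), all but $0.01n$ vertices $v\in Z$ satisfy $d_c(v,Z)\ge\varepsilon_0n$ for at least $n/2$ colours $c$.

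Take a cycle (H2) for which the number of spare crossing colours is even, and delete its uncoloured edges. We place these colours in pairs $y,y'$. At least $(1/2-o(1))n$ edges of the forest meet $V\sm Z$. So $\Omega(n)$ of them have a colour in $\cT$ and avoid the at most $0.07n$ exceptional vertices described above for $y$, for $y'$ and in $Z$.

If one such edge lies outside $Z$, delete it and attach its ends using $y$ and $y'$. Otherwise delete two disjoint such edges. Attach their ends outside $Z$ using $y$ and $y'$, and their ends in $Z$ using colours from $R$. For each deleted edge, attach one end to a leaf and the other to a centre, so that $\Delta$ stays $0$. After $o(n)$ such steps, Claim \ref{finish} applies.

\begin{case}
(S4b) holds.
\end{case}

Declare $y\in\cE$ even if $e_y(X,Y)\ge n^2/100$, and odd otherwise. The latter is allowed because, by (P2), the degrees on each side add up to at least $(1/8-o(1))n^2$. If $\cC=\emptyset$, take a cycle (H2) with an even number of odd spare colours and apply Claim \ref{finish}. So assume $\mu(\cC)>0$.

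Call a pair \emph{inner} if it lies inside $X$ or inside $Y$, and \emph{cross} otherwise. We first cover the vertices of small degree by a forest of the right parity. We then complete it using only cross edges in colours from $\cT$ and inner edges in colours from $\cC$.

\medskip\noindent\emph{Vertices of small degree.}
Let $c\in\cT$. One side contains at least $n/4$ vertices of degree at least $n/2$, and almost all of these are adjacent to almost all of the other side. So almost every vertex of that other side has at least $(1/4-o(1))n$ cross neighbours. Call this other side \emph{strong} for $c$, and the first side \emph{weak}.

Choose $\theta>0$ much smaller than $\alpha$, $\mu(\cT)$ and $\mu(\cC)$. Let $W_0$ be the set of vertices that have at least $\theta n$ cross neighbours in fewer than $10^{-4}|\cT|$ colours of $\cT$. Call $c\in\cT$ \emph{tame} if at most $10^{-3}|W_0|$ vertices of $W_0$ have at least $\theta n$ cross neighbours in colour $c$. At least $90\%$ of $\cT$ is tame, and $|W_0|\le1.01\theta n$ by (P2).

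If $\mu(W_0)>0$, then for every tame colour at least $99\%$ of $W_0$ lies on the weak side. So all tame colours have the same strong side, and $W_0$ is null on that side. Hence, whether or not $W_0$ is null, we can add $o(n)$ vertices to $W_0$ to get a set $W$ with the following property. Writing $d^*_c(v)$ for the number of cross neighbours of $v$ outside $W$ in colour $c$,
\begin{equation}\label{start}
\text{every $v\notin W$ has $d^*_c(v)\ge0.95\theta n$ for at least $10^{-4}|\cT|$ colours $c\in\cT$.}
\end{equation}

\begin{claim}\label{grow}
Let $c$ be tame, let $0.95\theta\le x\le1/10$, and let $|O|\ge xn$. Then $\Omega(n)$ vertices $w\in O\sm W$ satisfy $d^*_c(w)\ge1.1xn$.
\end{claim}
\begin{proof}
Suppose not. As $c$ is tame, there is $O_1\subseteq O$ of measure $x_1=0.99x$ on which $d_c^*<1.1xn$. Almost all of $O_1$ lies on the weak side, and $W$ is null on the strong side. So $O_1$ has degree at most $1.1x$, and after discarding $o(n)$ vertices this bound holds on all of $O_1$.

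For $0\le t\le x_1$, at least $(1/2+t)n$ vertices have degree at least $(1/2-t)n$. At least $(x_1+t-o(1))n$ of them lie on the strong side. Almost all of these have at least $(x_1-t-o(1))n$ neighbours in $O_1$. Counting the edges at $O_1$ gives
\[
1.1\,x\,x_1\ge\int_0^{x_1}(x_1+t)\,dt=1.5\,x_1^2,
\]
a contradiction.
\end{proof}

\noindent\emph{Fixing the parity.}
We find a rainbow linear forest $E$ with colours in $\cT\cup\cC$ such that every vertex of $W$ has degree $2$ in $E$, at most two edges of $E$ miss $W$, and
\begin{equation}\label{parity}
\#\{\text{inner edges of }E\}+\#\{\text{odd colours not used on }E\}\equiv n\pmod2.
\end{equation}

If there is a rainbow matching of $5|W|+1$ inner edges with colours in $\cT$, call every pair disjoint from $W$ \emph{free}. Otherwise call only the cross pairs disjoint from $W$ free. Start with an uncoloured Hamiltonian cycle. While some uncoloured edge is not free, delete it, climb at both ends and apply Lemma \ref{close}. Use only colours from $\cT$, and uncolour each new free edge immediately. At most $12|W|+O(1)$ edges are ever coloured, so there are enough spare colours. At the end, all uncoloured edges are free.

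In the first situation, let $E$ consist of the edges meeting $W$. Some edge of the matching shares no vertex and no colour with $E$. Add it if this is needed for \eqref{parity}.

In the second situation, if the number of odd colours is odd, delete any edge and repeat the procedure once more. This time use some $y\in\cC$ in Lemma \ref{close}, and keep its edge coloured. The number of unused odd colours is now even. A Hamiltonian cycle has an even number of cross edges, and all inner edges of our cycle are coloured. So its coloured edges satisfy \eqref{parity}. Discard, in pairs, inner edges that miss $W$ and have colours in $\cT$, until at most one is left. The remaining coloured edges form $E$.

\medskip\noindent\emph{Completing the cycle.}
Take a cycle (H3) that avoids inner edges with colours in $\cT$ and cross edges with colours in $\cC$. Delete its uncoloured edges and all edges sharing a vertex or a colour with $E$. Then add $E$. In the resulting forest no end lies in $W$, and only $O(\theta n)$ ends lie outside $X^*\cup Y^*$. The numbers of ends in $X$ and in $Y$ differ by $O(\theta n)$.

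Treat the ends outside $X^*\cup Y^*$ one at a time. Temporarily join the components by uncoloured edges into a Hamiltonian path whose moving end is the given end. We rotate only along cross edges to vertices outside $W$, use only colours from $R\cap\cT$, and never delete an edge of $E$.

By \eqref{start} we begin with at least $0.95\theta n$ options. By Claim \ref{grow}, using tame colours, each rotation can multiply this lower bound by $1.1$. After $O(\log(1/\theta))$ rotations there are at least $n/10$ options, and we rotate to a vertex of $(X^*\cup Y^*)\sm W$. Delete the uncoloured edges again. The number of ends outside $X^*\cup Y^*$ has decreased.

In total we make $O(\theta\log(1/\theta)n)$ rotations. As $\theta$ is small, the required colours in $R$ do not run out, and few cherries are lost. Now label every end by its side. Then $|\Delta|=O(\theta n)$, which is less than the number of spare colours in $R\cap\cC$.

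If the forest has $m_X$ edges inside $X$ and $m_Y$ edges inside $Y$, then
\[
\Delta=|X|-|Y|-m_X+m_Y\equiv n+m_X+m_Y\pmod2.
\]
Outside $E$, an edge of the forest is inner exactly when its colour is odd. So by \eqref{parity}, $\Delta$ has the same parity as the number of odd spare colours. Claim \ref{finish} applies, and the proof of Theorem \ref{main} is complete. \qed

\section{Proof of Lemma \ref{absorb}}\label{sec:abs}

Put $\gamma'=\gamma/10$. We choose constants
\[
\xi\ll\beta\ll\zeta\ll\delta\ll\kappa\ll\rho\ll\eta\ll\nu\ll\gamma,
\]
each sufficiently small in terms of the piece and the constants to its right. Set $\alpha=\delta\beta$.

\subsection*{The absorber}

For disjoint $D,D'\subseteq Y$, put $w(D,D')=\sum_{a\in X,\,c\in\cT}d_c(a,D)d_c(a,D')$. By (B3) and the diagonal argument, $w(D,Y\sm D)\ge\nu n^4$ whenever both sets have at least $\gamma'n$ vertices.

Starting from $Y^*=Y$, repeatedly remove a set $D$ with $|D|\le|Y^*|/2$ and $w(D,Y^*\sm D)<\nu n^3|D|$, for as long as one exists. At all times $w(Y\sm Y^*,Y^*)<\nu n^4$. If the removed set ever reached size $\gamma'n$, then at the first such time $|Y^*|\ge\gamma'n$, a contradiction. So the final set satisfies $|Y\sm Y^*|<\gamma'n$.

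Call $(a,c)\in X\times\cT$ \emph{good} if $d_c(a,Y^*)\ge\eta n$. Fix $c\in\cT$ and let $X'$ be the set of $a\in X$ for which $(a,c)$ is not good. By (B2), $e_c(S_0\cup X',T_0\cup Y^*)\le(\eta+o(1))n^2$. So $|X'|\le2\gamma'n$ by (P3). Let $X^*$ be the set of vertices lying in at least $\eta n$ good pairs. Then $|X\sm X^*|\le3\gamma'n$.

A \emph{token} is a good pair $(a,c)$ with $a\in X^*$. Its neighbours are the vertices of $N_c(a)\cap Y^*$. Each colour of $\cT$ forms a token with all but $5\gamma'n$ vertices of $X$. Let $w^*$ be defined like $w$, with the sum restricted to tokens. The other pairs contribute at most $2\eta n^3|D|$ to $w(D,Y^*\sm D)$. Hence
\begin{equation}\label{expand}
w^*(D,Y^*\sm D)\ge\tfrac12\nu n^3\min\{|D|,|Y^*\sm D|\}\qquad\text{for all }D\subseteq Y^*.
\end{equation}
In particular, every vertex of $Y^*$ is adjacent to at least $\nu n^2/2$ tokens.

Fix $b_0\in Y^*$, and let $\cA_0$ be the set of tokens adjacent to $b_0$. Let $D_{j+1}$ be the set of vertices of $Y^*$ adjacent to at least $\rho n^2$ tokens of $\cA_j$. Let $\cA_{j+1}$ consist of $\cA_0$ and all tokens with at least $\rho n$ neighbours in $D_{j+1}$. Both sequences are increasing, and $|D_1|\ge\nu\eta n/4$.

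Suppose $|Y^*\sm D_j|\ge\eta n/2$. Then \eqref{expand} gives $w^*(D_j,Y^*\sm D_j)\ge3\rho n^4$. Tokens outside $\cA_j$ contribute at most $\rho n^4$ to this. Tokens of $\cA_j$ together with vertices outside $D_{j+1}$ also contribute at most $\rho n^4$. So $|D_{j+1}\sm D_j|\ge\rho n$. It follows that $|Y^*\sm D_j|<\eta n/2$ for some $j\le1/\rho$, and then $\cA_j$ contains every token.

Consider all cherries formed by a centre in $Y^*$ and an ordered pair of tokens adjacent to it, with distinct vertices and distinct colours. There are at most $n^5$ of them. Each of the following polynomially many families contains at least $\kappa n^5$.
\begin{enumerate}[(F1)]
\item For $b_0\in Y^*$, $j<1/\rho$ and a token $(a,c)\in\cA_{j+1}\sm\cA_0$: the cherries whose centre lies in $N_c(a)$ and whose tokens both lie in $\cA_j$. There are at least $\rho n$ centres, each adjacent to $\rho n^2$ such tokens.
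\item For $a\in X^*$ and $y\in\cT$: the cherries containing a token $(a',c')$ such that $(a,c')$ and $(a',y)$ are also tokens. There are at least $\eta n$ choices of $c'$, then $|X|/2$ of $a'$, then $\eta n$ of the centre, and then $\nu n^2/3$ of the other token.
\item For $O\in\mathcal U$: the cherries required in (ii). If $O\subseteq X$, there are at least $\gamma\eta^2n^3/2$ adjacencies between $Y^*$ and tokens with vertex in $O$, and the bound follows by convexity. If $O\subseteq Y$, there are at least $\gamma n/2$ centres, each adjacent to $\nu n^2/2$ tokens.
\end{enumerate}

Select each cherry independently with probability $\beta n^{-4}$. Discard those that share a vertex or a colour with another selected cherry. The expected number discarded is $O(\beta^2n)$. By Chernoff's and Markov's inequalities, with probability at least $1/2$, every family above keeps at least $\kappa\beta n/4$ cherries. This gives (ii).

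To prove (iii), first consider an uncoloured edge $ab_0$ with $b_0\in Y^*$, and a spare colour $c$ such that $(a,c)$ is a token. Delete $ab_0$ and let $a$ be the moving end. If $(a,c)\in\cA_0$, close the cycle in colour $c$. If $(a,c)\in\cA_{j+1}\sm\cA_0$, take an intact cherry from (F1), and rotate by joining $a$ to its centre in colour $c$. This deletes an edge of the cherry, so the new end and the released colour form a token in $\cA_j$. After at most $1/\rho$ rotations the cycle closes. The net effect is that the uncoloured edge disappears and $c$ is no longer spare.

Now let $ab_0$ be any uncoloured edge with $a\in X^*$ and $b_0\in Y^*$, and let $y\in\cT$ be any spare colour. Take an intact cherry from (F2) and uncolour its edge $a'b'$ of colour $c'$. Apply the procedure above to $ab_0$ with $c'$, and then to $a'b'$ with $y$. Repeating this removes all uncoloured edges. At most $(2/\rho+2)\alpha n<\kappa\beta n/4$ cherries are ever not intact, so the required cherries are always available. This proves (iii).

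\subsection*{The forest}

Let $\Theta$ be the set of triples $(a,b,c)$ such that $ab\in E(G_c)$ and this coloured edge is not forbidden. We use the weak hypergraph regularity lemma \cite{Chung} (see \cite{CSreg} for graph systems) in the following form. There are equitable partitions $V_1,\dots,V_t$ of $V$ and $C_1,\dots,C_t$ of $[n]$, with $t$ bounded in terms of $\xi$, such that all but $\xi n^3$ triples of $\Theta$ lie in \emph{dense boxes} $V_i\times V_j\times C_l$. Here a box is dense if any three subsets, each containing at least a $\xi$ proportion of its class, span at least $\xi'n^3$ triples of $\Theta$, where $\xi'>0$ depends only on $\xi$. Put $q=n/t$ and ignore rounding.

We fix these partitions before selecting the cherries. Let $f_i$ be the number of leaves in $V_i$, and let $g_i$ be twice the number of centres in $V_i$. Then $m=\sum f_i=\sum g_i$ is the number of cherry edges. By Chernoff's bound we may also assume that
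\[
m\le3\beta n,\qquad f_i\le2\beta|V_i\cap X|+o(n),\qquad g_i\le2\beta|V_i\cap Y|+o(n),
\]
and that each $C_l$ contains at most $3\beta q$ cherry colours. We now assign weights to the dense boxes, indicating how many edges to take from each.

Put $\lambda=\beta^{3/4}$. Call $(i,j)$ \emph{popular} if it lies in at least $2\lambda t$ dense boxes. Choose weights $x_{ij}\ge0$ on the popular pairs with
\[
\sum_jx_{ij}\le\lambda q-f_i\qquad\text{and}\qquad\sum_ix_{ij}\le\lambda q-g_j,
\]
and with maximum total weight. Write this total as $\lambda n-m-d$. By the max-flow min-cut theorem, there are unions $S,T$ of classes with no popular pair from $S$ to $T$ such that
\[
d=\lambda(|S|+|T|-n)+m-\sum_{V_i\subseteq S}f_i-\sum_{V_j\subseteq T}g_j.
\]
We have $e(S,T)\le3\lambda n^3$, so $|S|+|T|-n\le4\sqrt\lambda\,n$ by (P3). If $|S|+|T|\le n-3\beta n/\lambda$, then $d\le0$. Otherwise $|X\sm S|\le\zeta n$ or $|Y\sm T|\le\zeta n$. Indeed, if this failed for arbitrarily small $\beta$, the diagonal argument would give a barrier violating (B1). In all cases,
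\begin{equation}\label{deficit}
d\le4\lambda^{3/2}n+3\zeta\beta n\le4\zeta\beta n.
\end{equation}

Spread each $x_{ij}$ evenly over the dense boxes containing $(i,j)$. Each $C_l$ receives weight at most $q/2$. Let $r_l\ge0$ be $q$ minus this weight and minus the number of cherry colours in $C_l$. Then $\sum r_l=(1-\lambda)n+d$. Decrease the $r_l$ so that their sum is $(1-\lambda)n$.

For each $l$, let $M_l$ be a maximum matching in the bipartite graph on two copies of $[t]$ whose edges are the pairs $(i,j)$ with $V_i\times V_j\times C_l$ dense. For all but $\sqrt\xi\,t$ values of $l$, at most $2\sqrt\xi\,n^2q$ triples $(a,b,c)$ with $c\in C_l$ and $ab\in E(G_c)$ are forbidden or lie outside dense boxes. For these $l$, K\H onig's theorem and (P3) give $|M_l|\ge(1-3\xi^{1/4})t$. For every $l$ and every $(i,j)\in M_l$, add weight $r_l/t$ to the corresponding box.

The weight at $C_l$ is now at most the number of its colours not used by cherries. The weight at $V_i$, counted in both vertex coordinates, is at most
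\[
2\lambda q-f_i-g_i+2(1-\lambda)q=2q-f_i-g_i.
\]
The total weight is at least $n-m-d-4\xi^{1/4}n$. Multiply all weights by $1-2\xi$ and round down.

Starting from the cherries, greedily add the prescribed number of edges from each box. At every step, each $V_i$ has at least $\xi q$ vertices of degree less than $2$, and each $C_l$ has at least $\xi q$ unused colours. So at least $\xi'n^3$ triples of the box are available. At most $n^2$ of them would close a cycle, so we can always keep a rainbow linear forest.

By \eqref{deficit}, the resulting spanning forest $F_0$ has at most $4\zeta\beta n+7\xi^{1/4}n\le\gamma\alpha n$ components. It satisfies (i) by the definition of $\Theta$, which completes the proof. \qed

\begin{thebibliography}{99}
\bibitem{Aharoni} R. Aharoni, M. DeVos, S. Gonz\'alez Hermosillo de la Maza, A. Montejano and R. \v S\'amal, A rainbow version of Mantel's theorem, \emph{Adv. Comb.} (2020), Paper 2.
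\bibitem{BMPS} C. Bowtell, P. Morris, Y. Pehova and K. Staden, Universality for transversal Hamilton cycles, \emph{Bull. Lond. Math. Soc.} 57 (2025), 711--729.
\bibitem{Bradshaw} P. Bradshaw, Transversals and bipancyclicity in bipartite graph families, \emph{Electron. J. Combin.} 28 (2021), P4.25.
\bibitem{CS} Y. Cheng and K. Staden, Stability of transversal Hamilton cycles and paths, \emph{Electron. J. Combin.} 32 (2025), P4.36.
\bibitem{CSreg} Y. Cheng and K. Staden, Transversals via regularity, arXiv:2306.03595.
\bibitem{CSWW} Y. Cheng, W. Sun, G. Wang and L. Wei, Transversal Hamilton paths and cycles, arXiv:2406.13998.
\bibitem{CWZ} Y. Cheng, G. Wang and Y. Zhao, Rainbow pancyclicity in graph systems, \emph{Electron. J. Combin.} 28 (2021), P3.24.
\bibitem{Chung} F. R. K. Chung, Regularity lemmas for hypergraphs and quasi-randomness, \emph{Random Structures Algorithms} 2 (1991), 241--252.
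\bibitem{JK} F. Joos and J. Kim, On a rainbow version of Dirac's theorem, \emph{Bull. Lond. Math. Soc.} 52 (2020), 498--504.
\bibitem{LLL} L. Li, P. Li and X. Li, Rainbow structures in a collection of graphs with degree conditions, \emph{J. Graph Theory} 104 (2023), 341--359.
\bibitem{LLWW} L. Li, P. Li, Y. Wang and L. Wei, A rainbow version of Ore's theorem, arXiv:2612.34874.
\bibitem{MGLH} M. Ma, B. Guo, Q. Liu and Y. Hong, Rainbow pancyclicity in a graph collection under Ore's condition, arXiv:2612.38343.
\bibitem{MMP} R. Montgomery, A. M\"uyesser and Y. Pehova, Transversal factors and spanning trees, \emph{Adv. Comb.} (2022), Paper 3.
\bibitem{Posa} L. P\'osa, A theorem concerning Hamilton lines, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 7 (1962), 225--226.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \emph{Combin. Probab. Comput.} 15 (2006), 229--251.
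\bibitem{survey} W. Sun, G. Wang and L. Wei, Transversal structures in graph systems: a survey, arXiv:2412.01121.
\bibitem{ZY} X. Zhang and L. You, Ore-type conditions for rainbow paths in graph collections, arXiv:2612.37283.
\end{thebibliography}
\end{document}
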